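\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title{Speed selection and the Brunet--Derrida correction\\ for distributed synchronization on sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ particles on the real line, indexed by the vertices of a $d$-regular graph, where $d\ge3$ is fixed. A particle makes independent forward jumps. It also polls random neighbors, and catches up with those that are ahead. For the complete graph, Baryshnikov and Stolyar proved that the steady-state speed converges to the minimal speed of a mean-field equation. On a sparse graph there is no closed mean-field equation, and the local dynamics is not a branching random walk.

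We show that the minimum speed selection principle still holds, and we find the sharp finite-size correction. The system on the infinite $d$-regular tree has a twice differentiable dispersion relation $v(\theta)$, with a unique minimum $v_*=v(\zeta)$. Depending on the tail of its initial state, it can advance at any speed $v\ge v_*$. On the random $d$-regular graph the steady-state speed is
\[
v_*-(1+o(1))\,\frac{\pi^2\zeta^2v''(\zeta)}{2\log^2 n},\qquad v''(\zeta)>0.
\]
No $d$-regular network on $n$ vertices has an asymptotically smaller correction. The results hold for every $d\ge3$ and every positive jump rate.
\end{abstract}

\section{Introduction}

\subsection{Model, motivation and an informal summary of the results}

Let $G$ be a connected $d$-regular graph with $n$ vertices. Each vertex carries a particle, located on the real line. At rate $\lambda>0$ a particle jumps forward by an independent copy of a random variable $Z>0$. At rate $1$ it polls a uniformly chosen neighbor in $G$, and moves to the location of that neighbor if the neighbor is ahead. In the long run all particles advance at a common speed $v_G$.

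Baryshnikov and Stolyar \cite{BS} studied this system on the complete graph, as a model of agents that progress on their own and synchronize by peer-to-peer communication. They proved that, as $n\to\infty$, the speed converges to
\begin{equation}\label{eq-mf}
v_{**}=\min_{\theta>0}\frac{\lambda(\E e^{\theta Z}-1)+1}{\theta},
\end{equation}
the smallest speed available to the infinite system. Their simulations suggest that the convergence is very slow, as Brunet and Derrida \cite{BD} predicted for fronts of this type.

In a large peer-to-peer system an agent usually has only a few contacts. It is then natural to ask which speed is selected, how much is lost because $n$ is finite, and which network is fastest. We answer these questions for every fixed degree $d\ge3$.

\begin{itemize}
\item The system on the infinite $d$-regular tree has a dispersion relation $v(\theta)$, with a unique non-degenerate minimum $v_*=v(\zeta)$. From i.i.d.\ initial locations with tail exponent $\theta$, it advances at speed $v(\theta\wedge\zeta)$.
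\item The random $d$-regular graph selects the minimal speed. More precisely, $v_*-v_G\sim\chi/\log^2n$, where $\chi=\pi^2\zeta^2v''(\zeta)/2$ is the Brunet--Derrida constant of this dispersion relation.
\item Every $d$-regular graph satisfies $v_*-v_G\ge(\chi-o(1))/\log^2n$. Thus random networks are asymptotically optimal, including the constant in the correction.
\item For every family of graphs with girth of order $\log n$, the correction is of exact order $\log^{-2}n$.
\end{itemize}

\subsection{Earlier work and discussion of the results}

On the complete graph, speed selection was proved in \cite{GJM} for Brownian particles and in \cite{BS} for jumping ones. Jonckheere and Shneer \cite{JS} construct the mean-field traveling waves for general jump distributions. Bowden, Gazi, de Gier and Taylor \cite{BGGT} use the case $Z=1$ as a blockchain model, and derive a logarithmic speed correction by the perturbation argument of \cite{BD}.

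The $\log^{-2}n$ correction was proved by B\'erard and Gou\'er\'e \cite{BG} for branching random walks with selection, using the survival estimates of Gantert, Hu and Shi \cite{GHS}. Mueller, Mytnik and Quastel \cite{MMQ} proved it for the KPP equation with weak noise, and Maillard \cite{Mai} obtained finer results for branching Brownian motion with selection. In these models the interaction at the front vanishes in the limit, leaving a branching process or a linear equation with an explicit dispersion relation.

This does not happen on a sparse graph. Two neighbors poll each other repeatedly, so lines of influence split and merge at a rate of order one, however large $n$ is. The dispersion relation is therefore the free energy of an interacting model, and even its differentiability has to be proved. As far as we know, the Brunet--Derrida law has not been established before in such a setting. Synchronization on sparse networks and growth on trees have been studied by simulation \cite{Kor,Oli}. Rigorous work on related passage-time and polymer models includes \cite{BM,CSZ}.

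Our proof has three parts. First we show that, on the tree, it is exponentially unlikely for a \emph{prescribed} vertex to receive a value of the size that drives the front (Proposition~\ref{prop-gap}). It follows that a path carrying such a value rarely has long competing detours, and we deduce a Brownian limit for the weight collected along it (Proposition~\ref{prop-clt}). Finally, this limit gives sharp survival estimates above a moving boundary, which we transfer to finite graphs by covering maps.

Several ideas come from elsewhere. Lemma~\ref{lem-sphere} is a supermultiplicativity argument familiar from the contact process on trees \cite{Lig} and from \cite{Hut}; tilting by the level of a vertex is also used in \cite{Hut}. Changing the environment along a corridor is a known device for passage times and polymers \cite{NP,Lac}. The passage from a mass gap to a Brownian limit follows the philosophy of Ornstein--Zernike theory \cite{CIV}, and we implement it with a Nummelin-type splitting and Nagaev's spectral method. The link between speed and survival above a line is that of \cite{BG}, and our first covering argument adapts \cite{BeSc}. Closest in overall plan is the work of Yao and Zhang \cite{YZ} on cutoff for repeated averaging on random regular graphs. They also derive a central limit theorem on the tree from a strict inequality between exponents, and then pass to the finite graph. Their dynamics is linear, and their time scale is $\log n$ rather than our $\log^3n$.

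\subsection{Outline of the paper}

Sections~\ref{sec-not} and~\ref{sec-def} give notation and define the process. Section~\ref{sec-crit} defines the critical speed and states the results for the tree. Section~\ref{sec-main} states the results for finite networks, and Section~\ref{sec-disc} discusses them. Sections~\ref{sec-gap}--\ref{sec-proof-main} contain the proofs.

\section{Basic notation}\label{sec-not}

We write $\T$ for the $d$-regular tree, $o$ for its root, and $|y|=\dist(o,y)$. Fix a \emph{level function} $H:\T\to\mathbb Z$ with $H(o)=0$, such that each vertex has one neighbor one level below it and $d-1$ neighbors one level above it. For $0\le k\le r$, at most $(d-1)^{r-k}$ vertices have $|y|=r$ and $H(y)=r-2k$. Hence
\begin{equation}\label{eq-level}
\sum_{|y|=r}(d-1)^{-H(y)/2}\le(r+1)(d-1)^{r/2}.
\end{equation}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on the model and on parameters that have been fixed. Standard Brownian motion is denoted by $B$, and an indicator by $\bI$. The abbreviation \emph{w.h.p.} means with probability tending to one.

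We use two standard facts about Poisson processes \cite{LP}. One is the Mecke formula. The other is the Harris inequality: two increasing functions of the process are non-negatively correlated, as are two decreasing ones, while an increasing and a decreasing function are non-positively correlated.

\section{Definition of the process}\label{sec-def}

Throughout, $d\ge3$, $\lambda>0$, $Z>0$, $\E Z=1$, and
\begin{equation}\label{eq-ass}
\alpha=\sup\{\theta:\E e^{\theta Z}<\infty\}>0,\qquad \lim_{\theta\uparrow\alpha}\E e^{\theta Z}=\infty .
\end{equation}
This includes exponential jumps and all bounded jumps, lattice or not. Graphs are simple, connected and $d$-regular.

The process is built from independent Poisson processes of \emph{marks}. Each vertex has \emph{jump marks} at rate $\lambda$, with i.i.d.\ sizes distributed as $Z$. Each ordered pair of neighbors has \emph{arrows} $x\to y$ at rate $1/d$; at such an arrow $y$ polls $x$. We regard the arrow as a mark at $x$.

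A \emph{path} is a right-continuous vertex-valued function of time that moves only along arrows. It may ignore any arrow. Its \emph{weight} $W(s,t)$ is the total size of the jump marks it meets during $(s,t]$, and $N(s,t)$ is the number of arrows it uses. We write $N_i=N(i-1,i)$, and $W,N$ for the totals. Let $T_{s,t}(x,y)$ be the largest weight of a path from $(x,s)$ to $(y,t)$, or $-\infty$ if there is none. The location of particle $y$ is
\begin{equation}\label{eq-X}
X_y(t)=\max_x\,[X_x(0)+T_{0,t}(x,y)].
\end{equation}
The expected number of paths on $[0,t]$ that start at a given vertex and use $k$ arrows is $t^k/k!$. Summing over paths from a given vertex, we get
\begin{equation}\label{eq-count}
\E\sum_\gamma e^{\theta W+\beta N}=\exp\{t[\lambda(\E e^{\theta Z}-1)+e^\beta]\}.
\end{equation}
The law of the marks is invariant under reversing time and all arrows. So only finitely many terms in \eqref{eq-X} are finite, and \eqref{eq-X} also defines the process on $\T$.

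To break ties, give each arrow an independent uniform label in $(0,1)$. Of two paths with the same endpoints, the \emph{better} one has the larger weight or, if the weights are equal, the larger sum of labels. The best path is a.s.\ unique and is called a \emph{geodesic}. Every piece of a geodesic is a geodesic.

For finite $G$ let $D_{s,t}=\max_{x,y}T_{s,t}(x,y)$. By the subadditive ergodic theorem, $D_{0,t}/t$ converges a.s.\ and in $L_1$ to a constant $v_G$. By \eqref{eq-X}, this is the speed of the leading particle from any initial state, that is, the \emph{steady-state speed} of \cite{BS}. Concatenating optimal paths gives, for every $t>0$,
\begin{equation}\label{eq-super}
v_G\ge t^{-1}\min_x\E\max_yT_{0,t}(x,y).
\end{equation}

\section{The critical speed and the speeds of the infinite system}\label{sec-crit}

On $\T$ write $T_t(y)=T_{0,t}(o,y)$. This is the location of particle $y$ when $o$ starts at $0$ and all other particles start at $-\infty$. For $\theta\in(0,\alpha)$ the quantity $\E\sum_ye^{\theta T_t(y)}$ is submultiplicative in $t$. We can therefore define the convex function $\phi$ and the \emph{dispersion relation} $v$ by
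\begin{equation}\label{eq-phi}
\phi(\theta)=\lim_{t\to\infty}\frac1t\log\E\sum_ye^{\theta T_t(y)}
=\inf_{t>0}\frac1t\log\E\sum_ye^{\theta T_t(y)},\qquad v(\theta)=\frac{\phi(\theta)}{\theta}.
\end{equation}
The number of vertices reachable from $o$ is a pure birth process, with rate $((d-2)k+2)/d$ in state $k$. Thus $\phi\ge(d-2)/d$. The path that stays at $o$ gives $\phi(\theta)\ge\lambda(\E e^{\theta Z}-1)$. Hence $v(\theta)\to\infty$ at both ends of $(0,\alpha)$, and we define the \emph{critical speed}
\[
v_*=\min_{0<\theta<\alpha}v(\theta).
\]

\begin{thm}\label{thm-tree}
(i) The function $\phi$ is twice differentiable on $(0,\alpha)$, and $\phi''>0$. The function $v$ has a unique minimizer $\zeta$. It satisfies $\phi'(\zeta)=v_*$ and $v''(\zeta)=\phi''(\zeta)/\zeta>0$.

(ii) Let the initial locations on $\T$ be real-valued, i.i.d.\ and independent of the marks, with
\[
\lim_{x\to\infty}-x^{-1}\log\pr\{X_o(0)>x\}=\theta_0\in(0,\infty].
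\]
Then $X_o(t)/t\to v(\theta_0\wedge\zeta)$ in probability.
\end{thm}

Thus these initial states produce exactly the speeds in $[v_*,\infty)$. The two parts are proved in Sections~\ref{sec-clt} and~\ref{sec-tree2}.

\section{Limit of steady-state speeds and its correction}\label{sec-main}

Put
\[
\chi=\tfrac12\pi^2\zeta^2v''(\zeta)\in(0,\infty).
\]

\begin{thm}\label{thm-main}
(i) Uniformly over $d$-regular graphs $G$ with $n$ vertices, as $n\to\infty$,
\[
v_G\le v_*-\frac{\chi-o(1)}{\log^2n}.
\]
(ii) Let $G_n$ be a uniformly random $d$-regular graph with $n$ vertices, where $nd$ is even. (It is connected w.h.p.) Then
\[
(v_*-v_{G_n})\log^2n\to\chi\quad\text{in probability}.
\]
(iii) Uniformly over finite $d$-regular graphs, as $\girth(G)\to\infty$,
\[
v_G\ge v_*-\frac{4\chi+o(1)}{[\girth(G)\log(d-1)]^2}.
\]
\end{thm}

The proof is in Section~\ref{sec-proof-main}.

\section{Discussion and a conjecture}\label{sec-disc}

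We have no closed formula for $\phi$, but $v_*$ is easily compared with the mean-field speed \eqref{eq-mf}. Two paths share their endpoints with positive probability. So \eqref{eq-count} and \eqref{eq-phi} give $\phi(\theta)<\lambda(\E e^{\theta Z}-1)+1$, and hence $v_*<v_{**}$ for every $d$.

On the other hand, $v_*\to v_{**}$ as $d\to\infty$. Indeed, superadditivity and Jensen's inequality give $v_*\ge t^{-1}\E\max_yT_t(y)$. For fixed $t$ and large $d$, w.h.p.\ no two paths from $o$ merge before time $t$. The paths then form the branching random walk of \cite{BS}, whose leading particle has speed $v_{**}$, and Fatou's lemma gives the claim.

For mean-field fronts, Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted the next term of the expansion. We expect it to be the same on sparse networks, but our estimates do not reach this precision.

\begin{conjecture}
W.h.p., $v_*-v_{G_n}=\chi\,[\log n+(3+o(1))\log\log n]^{-2}$.
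\end{conjecture}

\section{Passage times to a prescribed vertex}\label{sec-gap}

In Sections~\ref{sec-gap}--\ref{sec-strip} we work on $\T$, and time horizons are integers. In Sections~\ref{sec-gap}--\ref{sec-clt} we fix an arbitrary $\theta\in(0,\alpha)$ and write
\[
v=v(\theta),\qquad \kappa=\frac{\log(d-1)}{\theta},\qquad q_t=q_t(\theta)=\E\sum_ye^{\theta(T_t(y)-vt)}.
\]

\begin{lem}\label{lem-sphere}
For all $t\ge1$ and all $y$,
\begin{equation}\label{eq-sphere}
\E e^{\theta(T_t(y)-vt)}\le(d-1)^{-|y|}.
\end{equation}
Moreover, $1\le q_t\le Ct$, where $C$ is locally bounded in $\theta$.
\end{lem}

\begin{proof}
There are at least $(d-1)^{k|y|}$ vertices $z$ with $|z|=k|y|$. For each of them, $T_{kt}(z)$ is at least a sum of $k$ independent copies of $T_t(y)$. Therefore
\[
q_{kt}\ge\big[(d-1)^{|y|}\E e^{\theta(T_t(y)-vt)}\big]^k .
\]
Since $q_{kt}^{1/k}\to1$, this proves \eqref{eq-sphere}. It follows that each sphere contributes at most $2$ to $q_t$. By \eqref{eq-count}, the spheres of radius above $Ct$ contribute at most $1$ in total. The bound $q_t\ge1$ follows from \eqref{eq-phi}.
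\end{proof}

By \eqref{eq-sphere}, $T_t(y)+\kappa|y|$ is unlikely to exceed $vt$ by much. The next statement is the strict version of this fact.

\begin{prop}\label{prop-gap}
There is $\delta\in(0,v)$ such that, for all large $t$ and all $y$,
\[
\pr\{T_t(y)+\kappa|y|\ge(v-\delta)t\}\le e^{-\delta t}.
\]
\end{prop}

Suppose this is false. Then along a sequence $t\to\infty$ there are vertices $y=y(t)$ and events
\[
\mathcal E=\{T_t(y)+\kappa|y|\ge vt-o(t)\}\quad\text{with}\quad\pr(\mathcal E)=e^{-o(t)}.
\]
By \eqref{eq-count} we have $|y|=O(t)$, so we may assume that $|y|/t\to a\in[0,\infty)$. In both of the following cases we contradict \eqref{eq-sphere}.

\subsection{Proof of Proposition~\ref{prop-gap}: the case $a=0$}

Let $F_s$ be the operator on $\ell^2(\T)$ with kernel $\E\exp\{\frac34\theta(T_{0,s}(x,x')-vs)\}$. The kernel depends only on $r=\dist(x,x')$; call it $f_s(r)$. The Schur test with the function $(d-1)^{-H/2}$ and \eqref{eq-level} give the first bound below. Jensen's inequality and \eqref{eq-sphere} give the second:
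\begin{equation}\label{eq-schur}
\|F_s\|\le\sum_r(r+1)(d-1)^{r/2}f_s(r),\qquad f_s(r)\le(d-1)^{-3r/4}.
\end{equation}
Entrywise, $F_{ks}\le F_s^k$. For fixed $s$ and $k=\lceil t/s\rceil$, our assumption gives $e^{-o(t)}\le F_{ks}(o,y)\le\|F_s\|^k$. So $\|F_s\|\ge1$ for every $s$.

The series in \eqref{eq-schur} converges uniformly in $s$. Hence for every $s$ there is $r\le C$ with $f_s(r)\ge c$. By H\"older's inequality and \eqref{eq-sphere}, $\pr\{T_s(x)\ge vs-C\}\ge c$ when $|x|=r$. Allowing one more unit of time to return to $o$, we obtain constants $c_1,C_1$ such that
\[
\pr\{T_s(o)\ge vs-C_1\}\ge c_1\qquad\text{for all }s\ge0 .
\]

Fix a large $h$, and let $p=\pr\{T_1(o)\ge h\}>0$. Let $S$ be the number of $j\in\{1,\dots,s\}$ for which
\[
T_{0,j-1}(o,o)\ge v(j-1)-C_1,\qquad T_{j-1,j}(o,o)\ge h,\qquad T_{j,s}(o,o)\ge v(s-j)-C_1 .
\]
The three conditions are independent, so $\E S\ge c_1^2ps$. Keeping only the middle one, we get $\E S^2\le(ps)^2+ps$. For $s\ge1/p$ it follows that $\pr\{S>0\}\ge c_1^4/2$. Thus
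\[
\E e^{\theta(T_s(o)-vs)}\ge\tfrac12c_1^4e^{\theta(h-v-2C_1)},
\]
which contradicts \eqref{eq-sphere} for large $h$. \qed

\subsection{Proof of Proposition~\ref{prop-gap}: the case $a>0$}

We will confine the geodesic to a deterministic corridor at a small cost in probability, and then add jump marks there. Let $m=|y|$, and let $o=y_0,\dots,y_m=y$ be the vertices between $o$ and $y$. On $\mathcal E$, let $\gamma$ be the geodesic from $(o,0)$ to $(y,t)$, and let $\tau_k$ be the first time it visits $y_k$.

\emph{Most visits are not short.} For a path from $o$, let $J$ be the number of its completed sojourns of length at most $\eta=e^{-b}/4$. Then
\[
\E\sum_{\text{paths}}e^{bJ}=\sum_k\int_{s_1+\dots+s_k\le t}e^{b\#\{i:s_i\le\eta\}}\,ds
\le e^{4t}\sum_k\big(\tfrac14+\eta e^b\big)^k=2e^{4t}.
\]
Fix $b$ large, depending on $a$. Then, outside an event of probability $e^{-t}$, all paths have $J<m/4$. Remove this event from $\mathcal E$. Now $\gamma$ stays at $y_k$ throughout $[\tau_k,\tau_k+\eta]$ for at least $3m/4$ indices $k<m$.

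\emph{The times $\tau_k$ are locally almost linear in $k$.} Condition on $\mathcal E$, extend the sequence $(\tau_{k+1}-\tau_k)_{0\le k<m}$ periodically, and shift it by an independent uniform index. The result is a non-negative stationary sequence with mean at most $t/m$. Along a subsequence it converges in distribution to a stationary sequence with finite mean.

Fix $\epsilon\in(0,1/16)$. Call a block of indices $[k,k+s]\subset[0,m]$ \emph{flat} if
\[
\big|\tau_{k+j}-\tau_k-\tfrac js(\tau_{k+s}-\tau_k)\big|<\epsilon s\qquad\text{for }0\le j\le s .
\]
Apply Birkhoff's theorem to the limiting sequence. It gives a fixed $s\ge1/\epsilon$ such that, for large $t$, the expected number of non-flat blocks is at most $\epsilon m$. For some offset $i$, the expected number of non-flat blocks of the form $[i+js,i+(j+1)s]$ is then at most $\epsilon m/s$. So, with conditional probability at least $1/2$, the flat blocks of this form cover at least $3m/4$ indices $k<m$.

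Put $w=\epsilon s\ge1$, and record the non-decreasing sequence $\lfloor\tau_{i+js}/w\rfloor$. It has at most $m/s+1$ terms, all in $[0,t/w]$. The number of possible records is therefore at most $e^{\epsilon'm/w}$, where $\epsilon'=C\epsilon\log(1/\epsilon)$. By linear interpolation, the record determines numbers $\hat\tau_k$ such that $|\tau_k-\hat\tau_k|\le2w$ in flat blocks. Choosing the most likely record, we get a deterministic set
\[
\mathcal S=\bigcup_{k<m}\{y_k\}\times[\hat\tau_k-2w,\hat\tau_k+3w]
\]
of total length at most $5wm$. With probability at least $e^{-\epsilon'm/w-o(t)}$, the event $\mathcal E$ occurs and $\gamma$ spends time at least $\eta m/2$ in $\mathcal S$.

\emph{Change of measure.} Add independent jump marks on $\mathcal S$ at rate $\lambda\beta/w$. Given the event just described, $\gamma$ gains weight at least $c_2\beta m/w$ w.h.p., where $c_2=\lambda\eta/4$. The density of the new law of the marks with respect to the old one has second moment at most $e^{5\lambda\beta^2m/w}$. By the Cauchy--Schwarz inequality, under the old law,
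\[
\pr\{T_t(y)+\kappa|y|\ge vt+c_2\beta m/w-o(t)\}\ge e^{-(2\epsilon'+5\lambda\beta^2)m/w-o(t)}.
\]
By \eqref{eq-sphere}, the left side is at most $e^{-\theta c_2\beta m/w+o(t)}$. Since $w$ is fixed and $m\sim at$, we conclude that $\theta c_2\beta\le2\epsilon'+5\lambda\beta^2$. This is false for $\beta=\theta c_2/(10\lambda)$ and small $\epsilon$. \qed

\section{Tilted geodesics and their concatenation}\label{sec-words}

\subsection{Words, spines and bypasses}

A \emph{word} of length $t$ is a configuration $\omega$ of marks on $\T\times(0,t]$, together with a distinguished path $\gamma$ from $o$, called its \emph{spine}. Define a finite measure on words by
\[
\nu_t(F)=\E\sum_\gamma e^{\theta(W-vt)}F(\omega,\gamma).
\]
For each vertex $x$, fix an automorphism $\iota_x$ of $\T$ that preserves differences of $H$ and maps $o$ to $x$. Given $t$ words of length one whose spines end at $x_1,\dots,x_t$, place the $i$th word in the time slab $(i-1,i]$ after applying $\iota_{x_1}\circ\dots\circ\iota_{x_{i-1}}$. This is a bijection onto words of length $t$. It carries $\nu_1^{\otimes t}$ to $\nu_t$, because the slabs are independent and their laws are invariant. We may thus treat words as strings, and cut or concatenate them at integer times.

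Let $g(u)$ be the indicator that the spine of the word $u$ is a geodesic, and let $Q_t=g\,\nu_t$. The total mass of $Q_t$ is $q_t$. Since $g(uu')\le g(u)g(u')$, we have
\begin{equation}\label{eq-sub}
Q_{s+t}\le Q_s\otimes Q_t .
\end{equation}

Conditioning on the spine will mean conditioning, under $\nu_t$, on its trajectory, the labels of its arrows and the jump marks on it. All other marks are called \emph{free}. By the Mecke formula, given the spine, the free marks are distributed as the original Poisson process with the jump marks on the trajectory deleted. The function $g$ is decreasing in the free marks.

An \emph{excursion} is a piece of a path that separates from the spine at a time $a'$ and first meets it again at a time $b'$. Its \emph{span} is $[a,b]=[\lfloor a'\rfloor,\lceil b'\rceil]$, and it \emph{crosses} the integers in $(a,b)$. It uses only free marks. By waiting at both ends, it extends to a path of no smaller weight that uses only free marks and goes
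\begin{equation}\label{eq-ext}
\text{from }(x,a)\text{ to }(y,b),\qquad\text{for some }x\in\gamma[a,a+1],\ y\in\gamma[b-1,b].
\end{equation}
There are at most $(N_{a+1}+1)(N_b+1)$ such pairs $(x,y)$.

A \emph{bypass} is an excursion that is better than the corresponding piece of the spine. The spine is a geodesic if and only if there is no bypass. The existence of a bypass with a given span is increasing in the free marks.

\subsection{Regular words}

Let $\tilde W(a,b)=W(a,b)+\kappa[H(\gamma(b))-H(\gamma(a))]$, computed along the spine. This quantity is additive. For $R\ge1$, call a word of length $t$ \emph{left $R$-regular} if
\[
\tilde W(0,i)\ge(v-\delta/4)i-R\quad\text{and}\quad\kappa N_i\le\delta i/8+R,\qquad1\le i\le t.
\]
Call it \emph{right $R$-regular} if the same holds with $\tilde W(t-i,t)$ and $N_{t-i+1}$, and \emph{$R$-regular} if it is both. These are properties of the spine. Let $V_i$ be the set of words of length $i$ that violate one of the conditions with index $i$.

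\begin{lem}\label{lem-reg}
We have $\sum_iQ_i(V_i)\le Ce^{-cR}$. Consequently, by \eqref{eq-sub},
\[
Q_t(\text{not $R$-regular})\le Ce^{-cR}\max_{j\le t}q_j .
\]
\end{lem}

\begin{proof}
By \eqref{eq-sub}, \eqref{eq-count} and Lemma~\ref{lem-sphere}, the conditions on $N$ fail on a set of $Q_i$-measure at most $Ci\,e^{-c(i+R)}$.

Put $x=\delta i/4+R$. By \eqref{eq-sphere}, the spines that end at $y$ and have $\tilde W(0,i)<vi-x$ have $Q_i$-measure at most
\[
\min\{e^{-\theta x}(d-1)^{-H(y)},\,(d-1)^{-|y|}\}\le e^{-\theta x/2}(d-1)^{-(H(y)+|y|)/2}.
\]
By \eqref{eq-level}, the sphere of radius $r$ contributes at most $(r+1)e^{-\theta x/2}$. By \eqref{eq-count}, the spheres with $r>Ci+x$ contribute at most $e^{-x}$ in total. Hence $Q_i(V_i)\le Ce^{-c(i+R)}$.
\end{proof}

\begin{lem}\label{lem-glue}
Let a spine be a concatenation of $k$ pieces. Suppose that each piece is $R$-regular at every end where it meets another piece, and that all pieces except the first and the last have length at least $4R/\delta$. Conditionally on the spine, the following hold.

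(i) There is $C_0$, independent of $R$, such that if $(a,b)$ contains a junction and $b-a\ge C_0R$, then a bypass with span $[a,b]$ exists with probability at most $e^{-\delta(b-a)/2}$.

(ii) There is $c_R\in(0,1)$, independent of $k$ and of the pieces, such that with probability at least $c_R^{k-1}$ no bypass crosses a junction.
\end{lem}

\begin{proof}
(i) Let $m=b-a$. The interval $[a+1,b-1]$ consists of a final segment of one piece, at most $\delta m/(4R)$ whole inner pieces, and an initial segment of another piece. Regularity gives
\[
\tilde W(a+1,b-1)\ge(v-\delta/2)m-2R-2v,\qquad \kappa N_{a+1},\ \kappa N_b\le\delta m/8+R .
\]
A bypass has weight at least $W(a+1,b-1)$. For $x,y$ as in \eqref{eq-ext}, we have
\[
\dist(x,y)\ge H(\gamma(b-1))-H(\gamma(a+1))-N_{a+1}-N_b.
\]
So a bypass implies that, with free marks only and for one of these pairs,
\[
T_{a,b}(x,y)+\kappa\dist(x,y)\ge(v-3\delta/4)m-4R-2v\ge(v-\delta)m,
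\]
provided $C_0$ is large. By Proposition~\ref{prop-gap}, the probability of this is at most $Cm^2e^{-\delta m}\le e^{-\delta m/2}$.

(ii) Consider the times within $\lceil C_0R\rceil$ of a junction. By regularity, the spine visits at most $CR^2$ vertices in this window. With probability at least $e^{-CR^3}$, these vertices have no free marks in the window. In that case an excursion inside the window can only wait at one vertex while the spine leaves and returns. It has zero weight and uses no arrows, so it is not a bypass.

This event is decreasing, and so are the complements of the events in (i). At most $m$ spans of length $m$ cross a given junction. The Harris inequality gives the claim, with $c_R=e^{-CR^3}\prod_{m\ge C_0R}(1-e^{-\delta m/2})^m$.
\end{proof}

Let $\mathcal A$ be any set of spines as in Lemma~\ref{lem-glue}, with pieces of lengths $t_1,\dots,t_k$. If each piece is a geodesic and no bypass crosses a junction, then the whole spine is a geodesic. So another use of the Harris inequality gives
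\begin{equation}\label{eq-glue}
Q_{t_1+\dots+t_k}(\mathcal A)\ge c_R^{k-1}\,(Q_{t_1}\otimes\dots\otimes Q_{t_k})(\mathcal A).
\end{equation}

\begin{lem}\label{lem-bounded}
We have $\bar q=\sup_tq_t<\infty$. Moreover, for all $s,t,r$,
\begin{equation}\label{eq-long}
(Q_s\otimes Q_t)(\text{some bypass has a span of length at least }r)\le Ce^{-cr}.
\end{equation}
\end{lem}

\begin{proof}
Choose $R$ so that the factor $Ce^{-cR}$ in Lemma~\ref{lem-reg} is at most $1/2$. Let $t\ge4R/\delta$ satisfy $q_t=\max_{j\le t}q_j$. By \eqref{eq-glue} and Lemma~\ref{lem-sphere},
\[
c_R^{k-1}(q_t/2)^k\le q_{kt}\le Ckt\qquad\text{for all }k.
\]
Hence $q_t\le2/c_R$, and $\bar q<\infty$ follows.

For \eqref{eq-long} we may assume $r\ge C_0$; take $R=r/C_0$. Pairs in which a word is not $R$-regular have measure at most $Ce^{-cr}$. Under $Q_s\otimes Q_t$ every bypass crosses the junction. By Lemma~\ref{lem-glue}(i) and the Harris inequality, regular pairs contribute at most $\bar q^2\sum_{m\ge r}me^{-\delta m/2}$.
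\end{proof}

\section{Brownian limit of the weight. Proof of Theorem~\ref{thm-tree}(i)}\label{sec-clt}

\begin{prop}\label{prop-clt}
The function $\phi$ is twice differentiable at $\theta$, and $\sigma^2=\phi''(\theta)>0$. Under $Q_t/q_t$, the piecewise linear function with values $t^{-1/2}[W(0,i)-\phi'(\theta)i]$ at the points $i/t$ converges in distribution in $C[0,1]$ to $\sigma B$.
\end{prop}

Theorem~\ref{thm-tree}(i) follows, because $\theta^2v'(\theta)=\theta\phi'(\theta)-\phi(\theta)$ has the positive derivative $\theta\phi''(\theta)$. The rest of this section proves the proposition.

\subsection{A Markov approximation and its spectral gap}

Let $\ell$ be a large integer. No constant in this section depends on $\ell$. Put $\rho=Q_\ell$ and
\[
M_k(du_1\cdots du_k)=\prod_{i<k}g(u_iu_{i+1})\prod_{i\le k}\rho(du_i),\qquad
\cK f(u)=\int g(uu')f(u')\rho(du').
\]
Then $M_k\ge Q_{k\ell}$. We write $\langle f,f'\rangle=\int ff'\,d\rho$, and take operator norms in $L_\infty(\rho)$.

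\begin{lem}\label{lem-spec}
There are $\varrho\in[1,\bar q]$ and a rank-one operator $\Pi$ such that
\[
\|\varrho^{-k}\cK^k-\Pi\|\le Ce^{-ck},\qquad\langle1,\Pi1\rangle\ge1 .
\]
\end{lem}

\begin{proof}
On $L_2(\rho)$ the operator $\cK$ is positive and Hilbert--Schmidt. Its spectral radius $\varrho$ lies in $[1,\bar q]$, because $\langle1,\cK^k1\rangle\ge q_{(k+1)\ell}\ge1$. The Krein--Rutman theorem gives $r\ge0$ with $\cK r=\varrho r$ and $\langle1,r\rangle=1$. Since $g\le1$, we have $r\le1$.

Let $U$ and $U'$ be the sets of right and left $R$-regular words, respectively. Fix $R$ so that their complements have measure at most $\epsilon=1/(4\bar q^2)$. Put
\[
p=\cK1,\qquad p'=\cK\bI_U,\qquad l=\cK^*1,\qquad l'=\cK^*\bI_{U'}.
\]
The kernel of $\cK^3$ is $\iint g(uu_1)g(u_1u_2)g(u_2u')\rho(du_1)\rho(du_2)$. For fixed $u,u'$, the product $g(uu_1)g(u_2u')$ is decreasing in the free marks of $u_1u_2$. By Lemma~\ref{lem-glue}(ii) and the Harris inequality, this kernel lies between $c_Rp'(u)l'(u')$ and $p(u)l(u')$. With $c_0=c_R/\bar q^3$ we can therefore write
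\[
P=\varrho^{-3}\cK^3=c_0\,p'\otimes l'+S,\qquad0\le S\le p\otimes l .
\]

We first show that $S^k$ decays exponentially. We have $\langle l',r\rangle=\varrho\langle\bI_{U'},r\rangle\ge1/2$, and hence $Sr\le r-c_0p'/2$. In particular, $r\ge c_0p'/2$. Also $r\le p$. Since $p-p'\le\epsilon$, we have $S(p-p')\le\epsilon\bar q^2p=p/4$. So the function $V=r+c_0(p-p')/2$ satisfies
\[
c_0p/2\le V\le2p,\qquad SV\le V-c_0p/4\le(1-c_0/8)V .
\]
As $S1\le\bar q^2p$, it follows that $\|S^k\|\le C(1-c_0/8)^k$.

Let $f_k=c_0\langle l',S^{k-1}p'\rangle$ and $F(w)=\sum_{k\ge1}f_kw^k$. Iterating $Pr=r$ gives $r=c_0\langle l',r\rangle\sum_{k\ge0}S^kp'$. Pairing this with $l'$ shows that $\sum f_k=1$. Moreover,
\[
f_k\le C(1-c_0/8)^k,\qquad f_1=c_0\langle\bI_{U'},\cK^2\bI_U\rangle\ge c_0(q_{3\ell}-2\epsilon\bar q^2)\ge c_0/2 .
\]
The probability vectors satisfying these two bounds form a compact set. For each of them, $(1-F(w))/(1-w)$ has no zero in the closed unit disc. By compactness, it is bounded away from zero on a disc $|w|\le1+c$, uniformly in $\ell$. With $S_w=(I-wS)^{-1}$ we have
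\[
(I-wP)^{-1}=S_w+\frac{c_0w\,S_w(p'\otimes l')S_w}{1-F(w)} .
\]
Thus $(1-w)(I-wP)^{-1}$ is holomorphic and uniformly bounded on such a disc. Its Taylor coefficients are $P^k-P^{k-1}$. So $P^k$ converges exponentially fast to the value $\Pi$ at $w=1$, whose range is spanned by $r$. Since $\cK\Pi=\varrho\Pi$, the same holds for $\varrho^{-k}\cK^k$. Finally, $\Pi1\ge\Pi r=r$.
\end{proof}

Let $\cK_zf=\cK(e^{zW}f)$. For a small fixed $b>0$, \eqref{eq-count} gives $\rho(e^{bW})\le e^{C\ell}$. By Jensen's inequality, $\rho(e^{2W/\ell})\le C$. Hence $\cK_z$ is holomorphic for $|z|<1/\ell$, and $\|\cK_z-\cK\|\le C\ell|z|$.

By Lemma~\ref{lem-spec}, analytic perturbation of a simple isolated eigenvalue \cite{Kato} applies uniformly in $\ell$. It gives a holomorphic function $\psi_\ell$ on $|z|\le c/\ell$, real for real $z$, such that $e^{\ell\psi_\ell(0)}=\varrho$ and
\begin{equation}\label{eq-pert}
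\cK_z^k=e^{k\ell\psi_\ell(z)}\big[\Pi+O(\ell|z|)+O(e^{-ck})\big],\qquad|\psi_\ell(z)-\psi_\ell(0)|\le C|z| .
\end{equation}
After shrinking the disc, Cauchy's estimate gives $|\psi_\ell'''|\le C\ell^2$. Also, $M_k(e^{zW})=\langle e^{zW},\cK_z^{k-1}1\rangle$. So for real $z$ in the disc,
\begin{equation}\label{eq-mass}
c\le e^{-k\ell\psi_\ell(z)}M_k(e^{zW})\le C,
\end{equation}
where the upper bound holds for all $k$ and the lower bound for $k\ge C$.

\subsection{Differentiability of $\phi$}

Consider a string $u_1\cdots u_k$ that satisfies the constraints of $M_k$ but is not a geodesic. Take a shortest run of consecutive words that is not a geodesic; it has $j\ge3$ words. Its first word is a geodesic, the remainder is a geodesic, and there is a bypass from the first word to the last. The span of this bypass has length at least $(j-2)\ell\ge j\ell/3$.

By \eqref{eq-long}, such runs have measure at most $Ce^{-cj\ell}$. Now weight them by $e^{zW-j\ell\psi_\ell(z)}$, with $z$ real. By the Cauchy--Schwarz inequality their measure is at most $C^je^{-cj\ell}$. We apply \eqref{eq-mass} on both sides of the run, and sum over its length and position. For large $\ell$ this gives
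\begin{equation}\label{eq-approx}
0\le e^{-k\ell\psi_\ell(z)}(M_k-Q_{k\ell})(e^{zW})\le Cke^{-c_3\ell}.
\end{equation}
By definition, $Q_{k\ell}(e^{zW})=e^{k\ell[\phi(\theta+z)-\phi(\theta)]}q_{k\ell}(\theta+z)$, and the last factor lies in $[1,Ck\ell]$ by Lemma~\ref{lem-sphere}. Take $k=\lceil e^{c_3\ell/2}\rceil$. Then \eqref{eq-mass} and \eqref{eq-approx} give
\begin{equation}\label{eq-psi}
|\phi(\theta+z)-\phi(\theta)-\psi_\ell(z)|\le Ce^{-c_4\ell},\qquad z\in[-c/\ell,c/\ell].
\end{equation}
With $m_\ell=\psi_\ell'(0)$ and $\sigma_\ell^2=\psi_\ell''(0)$, it follows that
\[
|\phi(\theta+z)-\phi(\theta)-m_\ell z-\tfrac12\sigma_\ell^2z^2|\le C\ell^2|z|^3+Ce^{-c_4\ell}.
\]
Comparing $\ell$ with $\ell+1$ at $z=\pm e^{-c_4\ell/3}$, we find limits $m$ and $\sigma^2$ with
\begin{equation}\label{eq-conv}
|m_\ell-m|+|\sigma_\ell^2-\sigma^2|\le Ce^{-c\ell}.
\end{equation}
Taking $\ell=\lceil\log^2|z|\rceil$, we obtain $\phi(\theta+z)=\phi(\theta)+mz+\frac12\sigma^2z^2+o(z^2)$.

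Since $\theta$ is arbitrary, $\phi$ is differentiable everywhere. By convexity, $\phi'(\theta+z)$ lies between the slopes of the chords from $\theta+z$ to $\theta+(1\pm\eta)z$. Letting $z\to0$ and then $\eta\to0$ shows that $\phi''(\theta)$ exists and equals $\sigma^2$.

\subsection{Positivity of the variance}

Normalize $M_k$ to a probability measure. By \eqref{eq-pert}, $k^{-1}\Var W\to\ell\sigma_\ell^2$ as $k\to\infty$. Given the odd-numbered words, the even-numbered words are independent. For even $i$, let $\bar W_i$ be the conditional mean of the weight $W(u_i)$, and let $p_i$ be the probability of the event $E_i=\{|W(u_i)-\bar W_i|\ge1/2\}$. Then
\[
\Var W\ge\tfrac14\sum_{i\text{ even}}p_i.
\]

Let $n_i$ be the number of jump marks on the spine of $u_i$. Under $\nu_\ell$, given everything else, these marks form a Poisson process with intensity $\lambda e^{\theta x}\pr\{Z\in dx\}$ per unit time. Adding a jump mark to a geodesic leaves it a geodesic, so it preserves the constraints of $M_k$. Adding a mark of size at least $1$ maps $E_i^c$ into $E_i$. The Mecke formula therefore gives
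\[
\lambda\ell\,\pr\{Z\ge1\}\,(1-p_i)\le\E[n_i\bI_{E_i}]\le(\E n_i^2)^{1/2}p_i^{1/2}.
\]
By \eqref{eq-mass}, the law of $u_i$ has density at most $C$ with respect to $\rho$. Also $\rho(e^{n_i})\le\nu_\ell(e^{n_i})\le e^{C\ell}$, so $\E n_i^2\le C\ell^2$. Hence $p_i\ge c$ and $\sigma_\ell^2\ge c/\ell$. Together with \eqref{eq-conv} for one large $\ell$, this gives $\sigma^2>0$.

\subsection{Convergence to Brownian motion}

Let $\ell=\lceil\log^2t\rceil$, and write $t=k\ell+\ell'$ with $\ell\le\ell'<2\ell$. Define $M$ like $M_{k+1}$, but with a last word of length $\ell'$. By \eqref{eq-psi}, $t\psi_\ell(0)\to0$. The proof of \eqref{eq-approx} then shows that $M-Q_t$ is a non-negative measure of mass $o(1)$.

Split the first $k$ words into $p$ consecutive groups of sizes $k_j\sim s_jk$, where $s_j>0$, and let $W_j$ be their weights. Let $z_j=\mathrm i\xi_j/\sqrt t$. Integrating out the last word gives a function $f$ with $0\le f\le\bar q$, and by \eqref{eq-pert},
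\[
M\big(e^{\sum_jz_jW_j}\big)=\big\langle e^{z_1W},\cK_{z_1}^{k_1-1}\cK_{z_2}^{k_2}\cdots\cK_{z_p}^{k_p}f\big\rangle
=e^{\sum_jk_j\ell\psi_\ell(z_j)}\big[\langle1,\Pi f\rangle+o(1)\big].
\]
Taking all $\xi_j=0$ shows that the bracket equals $q_t+o(1)$. By \eqref{eq-conv},
\[
k_j\ell\psi_\ell(z_j)=k_j\ell mz_j-\tfrac12s_j\sigma^2\xi_j^2+o(1).
\]
So the finite-dimensional distributions converge, at times rounded to multiples of $\ell$.

The same computation with $p=1$ and real $z=\pm t^{-1/2}$, with the weight of the last word included in $f$, gives $Q_t(e^{\pm(W-mt)/\sqrt t})\le C$ for large $t$. Thus $Q_t((W-mt)^4)\le Ct^2$ for all $t$. By \eqref{eq-sub} and Lemma~\ref{lem-bounded},
\[
Q_t\big([W(i,j)-m(j-i)]^4\big)\le C(j-i)^2,\qquad0\le i<j\le t.
\]
This proves tightness and shows that the rounding is negligible. \qed

\section{Proof of Theorem~\ref{thm-tree}(ii)}\label{sec-tree2}

By monotonicity it suffices to consider integer times. By time reversal, $X_o(t)$ has the law of $\max_y[X_y(0)+T_t(y)]$. For $\theta<\theta_0\wedge\zeta$ this gives $\E e^{\theta X_o(t)}\le Ce^{t\phi(\theta)}$. Letting $\theta\uparrow\theta_0\wedge\zeta$ proves the upper bound.

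For the lower bound, fix $\theta<\zeta$, and put $m=\phi'(\theta)$ and $I=\phi(\theta)-\theta m>0$. We claim that for every $\eta>0$, w.h.p.,
\begin{equation}\label{eq-many}
\#\{y:T_t(y)\ge(m-\eta)t\}\ge e^{(I-\eta)t}.
\end{equation}

Let $S$ count the geodesics from $o$ on $[0,t]$ that satisfy $N\le t^2$ and $|W(0,i)-mi|\le t^{2/3}$ for all $i\le t$. By Proposition~\ref{prop-clt} and \eqref{eq-count}, $\E S=e^{It+o(t)}$.

Take one of these geodesics as the spine. Any other one separates from it for good during some interval $(a,a+1)$. It then yields a path from $(x,a)$, with $x\in\gamma[a,a+1]$, that uses only free marks and has weight at least $m(t-a)-3t^{2/3}$. The number of endpoints of such paths is increasing in the free marks. For each $(x,a)$ its conditional mean is at most $\bar q\exp\{I(t-a)+3\theta t^{2/3}\}$. The Harris inequality gives $\E S^2\le e^{It+o(t)}\E S$. By the Paley--Zygmund inequality,
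\[
\pr\{S\ge\E S/2\}\ge e^{-o(t)}.
\]

Let $t_0=\lceil\eta' t\rceil$ with $\eta'>0$ small. Let $J_x$ be the indicator of the corresponding event for geodesics from $x$ on $[t_0,t_0+t]$. The field $(J_x)$ is an automorphism-equivariant function of i.i.d.\ vertex variables. (Auxiliary uniform variables order the neighbors of each vertex, and so assign its arrow processes to its edges.) For every such field with finite variance, the correlation at distance $k$ is at most $(k+1)(d-1)^{-k/2}$ in absolute value \cite{BSV}.

W.h.p.\ at least $e^{c\eta't}$ vertices are reachable from $o$ by time $t_0$. Among them we can select $e^{c'\eta't}$ vertices at mutual distances at least $c'\eta't$, independently of $(J_x)$. By Chebyshev's inequality, w.h.p.\ $J_x=1$ for one of them. As $\eta'$ is arbitrary, \eqref{eq-many} follows.

If $\theta_0<\zeta$, take $\theta=\theta_0$. W.h.p.\ one of the vertices in \eqref{eq-many} has $X_y(0)\ge(I-2\eta)t/\theta$, and $m+I/\theta=v(\theta)$. If $\theta_0\ge\zeta$, then w.h.p.\ one of them has $X_y(0)\ge-C$, and $m\to v_*$ as $\theta\uparrow\zeta$. \qed

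\section{Paths killed at a moving left boundary}\label{sec-strip}

From now on $\theta=\zeta$, so that $v=v_*=\phi'(\zeta)$ and $\sigma^2=\phi''(\zeta)$. Put
\[
\beta_*=\frac{\pi^2\sigma^2}{2\zeta}=\frac{\chi}{\zeta^2}.
\]
Fix $\beta\in(0,\beta_*)$. Let $L$ be a large integer, and let $v_L=v_*-\beta/L^2$.

A path from $o$ with initial height $h_0\ge0$ has \emph{height} $h_0+W(0,\tau)-v_L\tau$ at time $\tau$. It is \emph{alive} at time $\tau$ if its height is non-negative at all integer times up to $\tau$. Let $Y_y(\tau)$ be the largest height of an alive path at $y$, or $-\infty$ if there is none. For integer $j$ put
\[
\Phi(j)=\sum_ye^{\zeta Y_y(j)}.
\]
Then $\Phi(j)$ is at least the number of vertices occupied by alive paths at time $j$.

By Proposition~\ref{prop-clt}, under $Q_{KL^2}/q_{KL^2}$ the height increment of the spine, with time divided by $L^2$ and space by $L$, converges to $\sigma B$ on $[0,K]$. The extra drift is at most $\beta K$ and vanishes on this scale.

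\subsection{Upper bound on survival}

\begin{lem}\label{lem-upper}
For large $L$, all $h_0\ge0$ and all $j$,
\[
\E\min\{\Phi(j),e^{\zeta L}\}\le CL^2e^{\zeta h_0},\qquad\pr\{\Phi(L^4)>0\}\le CL^2e^{\zeta(h_0-L)} .
\]
\end{lem}

\begin{proof}
We may assume $h_0\le L$. Let $s=KL^2$, where the integer $K$ is chosen below. Say that period $k$ has an \emph{overflow} if some path that is alive at time $(k-1)s$, continued in any way, has height above $L$ at an integer time in $[(k-1)s,ks]$. Let $\mathcal O_k$ be the event that one of the first $k$ periods has an overflow. We claim that
\begin{equation}\label{eq-half}
\E[\Phi(s);\mathcal O_1^c]\le\tfrac12e^{\zeta h_0},\qquad0\le h_0\le L.
\end{equation}

The left side is at most $e^{\zeta h_0+\zeta\beta K}Q_s(\mathcal A)$. Here $\mathcal A$ is the event that there is no overflow and that some alive path $\gamma'$ ends where the spine ends. The spine itself need not be alive, so we compare it with $\gamma'$.

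On $\mathcal A$, the height of $\gamma'$ stays in $[-v_*,L+v_*]$ at all times. An excursion of $\gamma'$ with span $[a,b]$ therefore has weight at least $v_L(b-a-2)-L-2v_*$. This exceeds $(v_*-\delta)(b-a)$ if $b-a\ge C_2L$, for a suitable $C_2$. By \eqref{eq-ext}, Proposition~\ref{prop-gap} and the Harris inequality, the $Q_s$-measure of words with such a long and heavy excursion is at most
\[
\sum_{b-a\ge C_2L}Q_s\big((N_{a+1}+1)(N_b+1)\big)e^{-\delta(b-a)}\le Cs^2e^{-\delta C_2L}=o(1).
\]
Here we used \eqref{eq-sub} and Lemma~\ref{lem-bounded}.

On the rest of $\mathcal A$, the spine meets $\gamma'$ in every time window of length $C_2L$. Being a geodesic, it is at least as high as $\gamma'$ whenever they meet. So the height of the spine is at most $L$ at all integer times, and at least $-2v_*$ at some integer time in every window of length $C_2L+2$. These windows vanish on the scale $L^2$. The Brownian limit gives
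\[
\limsup_{L\to\infty}\,\sup_{h_0}Q_s(\mathcal A)\le\bar q\sup_x\pr\{x+\sigma B\text{ stays in }[0,1]\text{ on }[0,K]\}\le Ce^{-\zeta\beta_*K},
\]
with $C$ independent of $K$. Since $\beta<\beta_*$, a large $K$ gives \eqref{eq-half}.

At time $ks$, restart from each occupied vertex separately. The sum of the resulting functionals dominates $\Phi$, so \eqref{eq-half} iterates to
\[
\E[\Phi(ks);\mathcal O_k^c]\le2^{-k}e^{\zeta h_0}.
\]
For $i\le s$ we have $\E\sum_ye^{\zeta(T_i(y)-v_Li)}\le\bar qe^{\zeta\beta K}$. Hence
\[
\pr(\mathcal O_{k+1}\setminus\mathcal O_k)\le Cs\,2^{-k}e^{\zeta(h_0-L)},\qquad
\E[\Phi(j);\mathcal O_{\lfloor j/s\rfloor}^c]\le C2^{-j/s}e^{\zeta h_0}.
\]
Summing the first bound over $k$ and using the second gives both claims.
\end{proof}

\subsection{Lower bound on survival with a bounded population}

\begin{lem}\label{lem-lower}
For any $A\ge1$ and $\eta>0$ there is $\beta<\beta_*$ with the following property. For every large $L$ there is an integer $t\in[AL^3,2AL^3]$ such that, with $h_0=L/2$, the event
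\[
\mathcal G=\Big\{\Phi(t)>0,\ \max_{j\le t}\Phi(j)\le e^{\zeta L}\Big\}
\]
has probability at least $e^{-\zeta L/2-\eta L}$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ be small and let $K$ be a large integer. Put $s=KL^2$ and $t=ks$, where $k=\lceil AL/K\rceil$.

\emph{One period.} Say that a word of length $s$ has \emph{type} $\pm$ if the rescaled, linearly interpolated height increment $f$ of its spine satisfies $|f|\le\frac12-2\epsilon$ on $[0,K]$ and $0\le\pm f(K)\le\epsilon$. For $\sigma B$, both types have the same probability
\[
p_K\ge c_\epsilon\exp\{-\zeta\beta_*K/(1-4\epsilon)^2\}.
\]
By the Brownian limit, each type has $Q_s$-measure at least $p_K-o(1)$.

Consider words of a given type whose first $i$ units of time form a word in $V_i$. For fixed $i$, these units do not affect the scaling limit. So by \eqref{eq-sub}, the upper limit of the $Q_s$-measure of these words is at most $Q_i(V_i)\bar qp_K$. The same holds for the last $i$ units. By Lemma~\ref{lem-reg} and dominated convergence, the words of a given type that are not $R$-regular have measure at most $Ce^{-cR}p_K+o(1)$. We can therefore fix $R$, \emph{independently of $K$}, so that the $R$-regular words of each type have measure at least $p_K/2$ for large $L$.

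\emph{Many periods.} Concatenate $k$ regular words. Use type $+$ when the current height is at most $L/2$, and type $-$ otherwise. At the junctions the height stays within $\epsilon L$ of $L/2$. So at all integer times it lies in $[\epsilon L,(1-\epsilon)L]$. By \eqref{eq-glue}, the set $\mathcal A$ of resulting spines satisfies
\[
Q_t(\mathcal A)\ge(c_Rp_K/2)^k .
\]

\emph{The rest of the population.} Condition on a spine in $\mathcal A$. For each integer $a<t$ and each $x\in\gamma[a,a+1]$, start a killed process from $(x,a)$ with height $(1-\epsilon)L+v_*$, using only free marks. Let $\Phi^{x,a}(j)$ be its functional at time $j$. By regularity there are at most $L^C$ pairs $(x,a)$.

If the spine is a geodesic, any path from $o$ is no higher than the spine at the moment it last separates from it. Hence
\[
\Phi(j)\le\Phi^*(j)=e^{\zeta(1-\epsilon)L}+\sum_{a<j}\ \sum_{x\in\gamma[a,a+1]}\Phi^{x,a}(j).
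\]
Lemma~\ref{lem-upper} bounds the conditional mean of $\min\{\Phi^*(j),e^{\zeta L}\}$ by $L^Ce^{\zeta(1-\epsilon)L}$. So the event $\mathcal D=\{\max_{j\le t}\Phi^*(j)\le e^{\zeta L}\}$ has conditional probability at least $1/2$ for large $L$. This event is decreasing, and the Harris inequality gives $Q_t(\mathcal A\cap\mathcal D)\ge Q_t(\mathcal A)/2$. Distinct geodesics from $o$ have distinct endpoints, so
\[
e^{\zeta L}\pr(\mathcal G)\ge\E[\Phi(t);\mathcal G]\ge e^{\zeta L/2+\zeta\beta Kk}Q_t(\mathcal A\cap\mathcal D)
\ge\tfrac12e^{\zeta L/2}\big(e^{\zeta\beta K}c_Rp_K/2\big)^k .
\]
Choose $\epsilon$ small, $\beta$ close to $\beta_*$, and then $K$ large, so that the expression in parentheses is at least $e^{-\eta K/(4A)}$. Since $k\le2AL/K$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof-main}

\subsection{Coupling through a covering map}

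Consider a finite disjoint union of copies of $\T$, carrying independent marks. Let $\Psi$ be a \emph{covering map} from it onto $G$, that is, a graph homomorphism that is bijective on the neighbors of every vertex.

Suppose that, at each time, each vertex $x$ of $G$ has a \emph{representative} $\hat x\in\Psi^{-1}(x)$, chosen predictably. Copy to $x$ the marks that occur at its current representative, projecting the arrows by $\Psi$. The resulting marked point process on $G$ has the same deterministic compensator as the Poisson marks of Section~\ref{sec-def}. By Watanabe's characterization of Poisson processes \cite{Bre}, it has the same law.

\subsection{Proof of Theorem~\ref{thm-main}(i)}

Fix $\beta<\beta_*$ and $\eta>0$, and let $L=\lceil(1+\eta)\zeta^{-1}\log n\rceil$. Let $Y^G$ be the killed process of Section~\ref{sec-strip}, run on $G$ from a vertex $x_0$ with height $0$.

Take a covering map $\Psi:\T\to G$ with $\Psi(o)=x_0$, and initially let $\hat x_0=o$. Whenever an arrow $x\to y$ strictly raises $Y^G_y$, make the head of the corresponding tree arrow the new representative of $y$. The inequalities $Y^G_x\le Y_{\hat x}$ are preserved by jump marks, arrows, drift and killing. So survival is no more likely on $G$ than on $\T$.

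Let $\mathcal S_i$ be the event that some path started at time $i$ with height $0$, anywhere in $G$, is alive at time $i+L^4$. By Lemma~\ref{lem-upper},
\[
\pr(\mathcal S_i)\le CnL^2e^{-\zeta L}\le CL^2n^{-\eta}.
\]

Cut any path on $[0,t]$ into pieces as follows. A piece starts at an integer time $i$ with height $0$. It ends at the first integer time at which its height is negative, or at time $i+L^4$ if it is still alive then. In the first case its weight is at most $v_L$ times its length. In the second case $\mathcal S_i$ occurs, and its weight is at most $D_{i,i+L^4}$. There may also be one incomplete piece at the end. Therefore
\[
D_{0,t}\le v_Lt+\sum_{i<t}D_{i,i+L^4}\bI_{\mathcal S_i}+D_{t-L^4,t}.
\]
By \eqref{eq-count}, $\E e^{\zeta D_{0,L^4}}\le ne^{CL^4}$, so $\E D_{0,L^4}^2\le CL^8$. Take expectations, apply the Cauchy--Schwarz inequality, and let $t\to\infty$. This gives
\[
v_G\le v_*-\beta/L^2+CL^5n^{-\eta/2}.
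\]
Since $\beta_*\zeta^2=\chi$, and $\beta<\beta_*$ and $\eta>0$ are arbitrary, part (i) follows. \qed

\subsection{A criterion for the lower bound}

\begin{prop}\label{prop-cover}
Fix $\eta>0$ and $C_3\ge1$, and let $L$ be large enough. Suppose that for every vertex $x$ of a finite graph $G$ there is a random covering map $\Psi:\T\to G$ such that:

(a) $\dist(x,\Psi(o))\le C_3L$;

(b) $\pr\{\Psi(y)=z\}\le e^{-(\zeta+4\eta)L}$ for all $y\in\T$ and $z\in G$;

(c) $\pr\{\Psi(y)=\Psi(y')\}\le e^{-(\zeta+4\eta)L}$ for all distinct $y,y'$ with $|y|,|y'|\le L^4$.

\noindent Then $v_G\ge v_*-(\beta_*+\eta)/L^2$.
\end{prop}

\begin{proof}
Let $A$ be large, and take $\beta$ and $t$ from Lemma~\ref{lem-lower}. Run the killed process from height $L/2$ on $\lceil e^{\zeta L/2+2\eta L}\rceil$ independent copies of $\T$. Stop a copy at the first integer time $j$ at which its $\Phi(j)$ exceeds $e^{\zeta L}$. Call a vertex $y$ \emph{active} at time $\tau\le t$ if its copy has not been stopped before $\tau$ and $Y_y(\tau-)>-\infty$.

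By \eqref{eq-count} and Lemma~\ref{lem-upper}, the expected number of vertices of one copy that are active at some time in $(j,j+1]$ is at most
\[
e\,\E\min\{\Phi(j),e^{\zeta L}\}\le CL^2e^{\zeta L/2}.
\]
By Markov's inequality, Lemma~\ref{lem-lower} and \eqref{eq-count}, respectively, the following hold with probability at least $1-e^{-cL}$:
\begin{itemize}
\item at most $e^{(\zeta+3\eta)L}$ vertices, in all copies together, are ever active;
\item the event $\mathcal G$ occurs in some copy;
\item no path from a root uses more than $L^4$ arrows by time $t$.
\end{itemize}
On this event, choose a path $\gamma$ that is alive at time $t$ in a copy where $\mathcal G$ occurs. Its weight is at least $v_Lt-L$.

Fix $x\in G$, and map the copies to $G$ by independent copies of $\Psi$, independent of the marks. By (b) and (c), the probability that a vertex of $\gamma$ has the same image as another vertex that is ever active is at most $(L^4+1)e^{-\eta L}$.

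As the representative of a vertex of $G$, take its first active preimage in a fixed order, or a fixed preimage if none is active. If there is no collision of the kind just described, then $\gamma(\tau-)$ is a representative at every time $\tau$. So $\gamma$ projects to a path in $G$ of the same weight. We conclude that, with probability at least $1-e^{-cL}$, some path in $G$ on $[0,t]$ starts within distance $C_3L$ of $x$ and has weight at least $v_Lt-L$.

Any given vertex within distance $C_3L$ of $x$ is reachable from $x$ by time $t_0=2dC_3L$ with probability at least $1-e^{-cL}$. Apply the previous conclusion on $[t_0,t_0+t]$, whose marks are independent of those on $[0,t_0]$. Then \eqref{eq-super} gives
\[
v_G\ge(1-e^{-cL})^2\,\frac{v_Lt-L}{t+t_0}\ge v_L-\frac{1+2dC_3v_*}{AL^2}-o(L^{-2}).
\]
For large $A$ this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(ii)--(iii)}

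In both parts we first choose $\Psi(o)$, and then extend $\Psi$ away from $o$ by independent uniform bijections between the remaining neighbors.

(ii) Let $L=\lfloor\log n/(\zeta+5\eta)\rfloor$, and let $\Psi(o)$ be uniform. W.h.p.\ $G_n$ has diameter $O(\log n)$ \cite{BF}, which gives (a). Every $\Psi(y)$ is uniform, which gives (b).

The image of the tree segment from $y$ to $y'$ is a uniform non-backtracking walk of length $k=\dist(y,y')$. Let $p_k(G_n)$ be the fraction of such walks that end where they start. In the configuration model, expose the pairings along the walk. This shows that a vertex is repeated within $k\le2L^4$ steps with probability at most $Ck^2/n$. The configuration model is simple with probability bounded away from zero, and it is then uniform \cite{Wor}. Hence
\[
\E\sum_{1\le k\le2L^4}p_k(G_n)\le CL^{12}/n,
\]
and (c) holds w.h.p.\ by Markov's inequality. Proposition~\ref{prop-cover} gives, w.h.p.,
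\[
(v_*-v_{G_n})\log^2n\le(\beta_*+\eta)(\zeta+5\eta)^2+o(1).
\]
As $\eta$ is arbitrary, this and part (i) prove (ii).

(iii) Let $r=\lceil\girth(G)/2\rceil-1$ and $L=\lfloor r\log(d-1)/(\zeta+4\eta)\rfloor$. Distinct non-backtracking walks of length $r$ from one vertex have distinct endpoints. Let $\Psi(o)$ be the endpoint of a uniform such walk from $x$. Then (a) holds, and $\pr\{\Psi(o)=z\}\le(d-1)^{-r}$ for all $z$. The vertex-to-vertex transition matrix of a non-backtracking walk of any fixed length is symmetric, hence doubly stochastic. So the same bound holds for every $\Psi(y)$, which is (b).

For distinct $y,y'$, the equality $\Psi(y)=\Psi(y')$ requires $\dist(y,y')\ge\girth(G)$. One of the two vertices, say $y$, is then more than $r$ steps beyond the point where the segments from $o$ to $y$ and to $y'$ separate. Condition on the images of these two segments, except for the last $r$ steps to $y$. Then $\Psi(y)$ is uniform on $(d-1)^r$ vertices. This gives (c). Proposition~\ref{prop-cover}, with $\eta$ arbitrarily small, proves (iii). \qed

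\begin{thebibliography}{99}\small

\bibitem{BSV} \'A.~Backhausz, B.~Szegedy and B.~Vir\'ag. Ramanujan graphings and correlation decay in local algorithms. \emph{Random Structures Algorithms} 47 (2015), 424--435.

\bibitem{BS} Y.~Baryshnikov and A.~L.~Stolyar. A large-scale particle system with independent jumps and distributed synchronization. arXiv:2311.17052.

\bibitem{BM} I.~Benjamini and P.~Maillard. Point-to-point distance in first passage percolation on (tree)$\,\times\,\mathbf Z$. arXiv:1310.4018.

\bibitem{BeSc} I.~Benjamini and O.~Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.} 1 (1996), 71--82.

\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.} 298 (2010), 323--342.

\bibitem{BF} B.~Bollob\'as and W.~Fernandez de la Vega. The diameter of random regular graphs. \emph{Combinatorica} 2 (1982), 125--134.

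\bibitem{BGGT} R.~Bowden, C.~Gazi, J.~de Gier and P.~Taylor. A model for fast mining blockchains. arXiv:2610.41312.

\bibitem{Bre} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics.} Springer, 1981.

\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997), 2597--2604.

\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E} 73 (2006), 056126.

\bibitem{CIV} M.~Campanino, D.~Ioffe and Y.~Velenik. Ornstein--Zernike theory for finite range Ising models above $T_c$. \emph{Probab. Theory Related Fields} 125 (2003), 305--349.

\bibitem{CSZ} C.~Cosco, I.~Seroussi and O.~Zeitouni. Directed polymers on infinite graphs. arXiv:2010.09503.

\bibitem{GHS} N.~Gantert, Y.~Hu and Z.~Shi. Asymptotics for the survival probability in a killed branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 111--129.

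\bibitem{GJM} P.~Groisman, M.~Jonckheere and J.~Mart\'inez. F-KPP scaling limit and selection principle for a Brunet--Derrida type particle system. \emph{ALEA} 17 (2020), 589--607.

\bibitem{Hut} T.~Hutchcroft. Self-avoiding walk on nonunimodular transitive graphs. \emph{Ann. Probab.} 47 (2019), 2801--2829.

\bibitem{JS} M.~Jonckheere and S.~Shneer. A distributional equation approach to front propagation. arXiv:2604.16956.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators.} Springer, 1966.

\bibitem{Kor} G.~Korniss, M.~A.~Novotny, H.~Guclu, Z.~Toroczkai and P.~A.~Rikvold. Suppressing roughness of virtual times in parallel discrete-event simulations. \emph{Science} 299 (2003), 677--679.

\bibitem{Lac} H.~Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294 (2010), 471--503.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press, 2017.

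\bibitem{Lig} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer, 1999.

\bibitem{Mai} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields} 166 (2016), 1061--1173.

\bibitem{MMQ} C.~Mueller, L.~Mytnik and J.~Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. \emph{Invent. Math.} 184 (2011), 405--453.

\bibitem{NP} C.~M.~Newman and M.~S.~T.~Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995), 977--1005.

\bibitem{Oli} T.~J.~Oliveira. Surface growth on tree-like lattices and the upper critical dimension of the KPZ class. \emph{EPL} 133 (2021), 28001.

\bibitem{Wor} N.~C.~Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 239--298.

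\bibitem{YZ} D.~Yao and L.~Zhang. Repeated averaging on random $d$-regular graphs. arXiv:2609.25729.

\end{thebibliography}

\end{document}
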